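\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\od}{\overset{d}{=}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A universal limit law for the height of the branching Bernoulli sieve and other Markov branching trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The Bernoulli sieve follows one path in a tree obtained by repeatedly allocating balls to boxes with random frequencies. We study the longest path. We consider any Markov branching tree whose height increases stochastically with its size and whose split proportions converge in distribution. Under a mild condition on the limit, the height is asymptotically a rounded Gumbel variable with a random shift. No rate of convergence and no moment condition is required. The result covers the nested occupancy scheme in all its phases, Aldous' beta-splitting trees with $\beta>-1$, and split trees. The centering is not universal: when a logarithmic moment is infinite, the usual $\log\log n$ correction may be replaced by a power of $\log n$.
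\end{abstract}

\section{Introduction and main result}

Let $n$ balls fall independently into boxes $1,2,\dots$ according to given frequencies. The study of the resulting occupancy counts goes back to Karlin \cite{Karlin}. Among the schemes with random frequencies the best understood is the Bernoulli sieve, in which box $k$ has frequency
\begin{equation}\label{stick}
W_1\cdots W_{k-1}(1-W_k),\qquad k\in\mn,
\end{equation}
for independent copies $W_k$ of a variable $W\in(0,1)$. Write $\mu:=\me|\log W|$ and $\nu:=\me|\log(1-W)|$. If $\nu<\infty$, the number $K_n$ of occupied boxes has the same limit laws as the renewal process with steps $|\log W_k|$ \cite{Gne,GINR}. Gnedin, Iksanov and Marynych \cite{GIM} showed that these limit laws persist when $\nu=\infty$, provided the centering is corrected.

The sieve is a single path in a tree. Divide the balls into two groups with probabilities $W$ and $1-W$, and go on dividing {\it both} groups with new copies of $W$, recording only the divisions in which neither group is empty. The path which always follows the factor $W$ has $K_n-1$ recorded divisions. This paper is concerned with the largest number of divisions over all paths, that is, with the height of the tree. We show that the principle found in \cite{GIM} holds for the height too, and for a much wider class of trees.

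Let $P=(P_i)$ be a random probability vector, for instance $(W,1-W)$ or \eqref{stick}. In the {\it nested occupancy scheme} \cite{Bertoin,Joseph,GI,IM} a box of frequency one is cut into sub-boxes in proportions $P$, each sub-box is cut according to an independent copy of $P$, and so on. We write $|w|$ for the level of box $w$ and $Q_w$ for its frequency, and ignore boxes of frequency zero. Given the frequencies, the balls descend through the levels independently, each visiting $w$ with probability $Q_w$. A box {\it branches} if its balls occupy at least two sub-boxes. When $\max_iP_i<1$ a.s., contracting the occupied boxes which do not branch leaves a tree with $n$ leaves. We call it the {\it sieve tree}. Its height is the largest number of branching boxes on one path.

More generally, in a {\it Markov branching tree} every node has a size in $\mn$. Independently of the other nodes, a node of size $n$ has a possibly empty set of children with sizes $n_1\geq n_2\geq\dots$. The law of these sizes depends only on $n$, and $\sum_in_i\leq n$. Let $H_n$ be the height of the tree with root of size $n$. Let $h_n$ be the probability that $n_1=n$, and put $q:=\sup_nh_n$. With
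$$
\Pi:=\me\sum_{i:P_i>0}\delta_{|\log P_i|},\qquad m(s):=\int e^{-sy}\,\Pi({\rm d}y)=\me\sum_{i:P_i>0}P_i^s,
$$
our standing assumptions are the following.
\begin{itemize}
\item[(A)] As $n\to\infty$, the sequence $(n_1/n,n_2/n,\dots)$, padded with zeros, converges in distribution in the product topology to the decreasing rearrangement of a random probability vector $P$.
\item[(B)] $H_n$ is stochastically nondecreasing in $n$, and $q<1$.
\item[(C)] $\Pi$ is non-lattice, meaning that it is not carried by a set $a+d\mz$. The function $-s^{-1}\log m(s)$ attains its maximum over $\{s\geq1:m(s)\geq q\}$ at a point $\theta$.
\end{itemize}
Condition (C) holds whenever $\Pi$ has no atoms. Put
$$
\lambda:=-\log m(\theta),\qquad v:=\lambda/\theta,
$$
and let $Z\in(0,\infty)$ solve
\begin{equation}\label{fix}
Z\ \od\ e^{\lambda}\sum_iP_i^\theta Z_i,
\end{equation}
where the $Z_i$ are independent copies of $Z$, independent of $P$. The law of $Z$ exists and is unique up to scale, see Section \ref{prel}.

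First-order asymptotics of the height are known for broad classes of such trees \cite{Devroye,BDM,Joseph}. Finer results have depended on the particular model. Binary search trees were treated by Reed \cite{Reed}, Drmota \cite{Drmota} and Corre \cite{Corre}. Chauvin and Drmota \cite{CD} proved convergence to a travelling wave for $m$-ary search trees and some extensions. They used an intersection property of distribution functions, which they conjectured to hold much more generally. Tightness around a two-term centering is known for recursive and preferential attachment trees \cite{AF,PS}. Zhang \cite{Zhang} recently proved it for split trees with one ball per node, leaving the limit law open. For beta-splitting trees, a limit law for the height in {\it continuous time} was found in \cite{CMS}. The scaling theory of general Markov branching trees \cite{HM} concerns the opposite regime, in which macroscopic splits are rare. To our knowledge, not even tightness has been proved under a hypothesis as weak as (A).

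\begin{thm}\label{main}
Under {\rm (A), (B), (C)} there are constants $b_n$ such that
\begin{equation}\label{law}
\lim_{n\to\infty}\ \sup_{k\in\mz}\Big|\,\mmp\{H_n<k\}-\me\exp\big(-Ze^{-\lambda(k-b_n)}\big)\Big|=0.
\end{equation}
They satisfy $b_{\lfloor tn\rfloor}-b_n\to v^{-1}\log t$ for every $t>0$. Moreover, for every $p\in(0,\lambda)$ there is $C$ such that
\begin{equation}\label{tail}
\mmp\{H_n\geq b_n+y\}\leq Ce^{-py},\qquad n\in\mn,\ y\geq0.
\end{equation}
\end{thm}

\noindent
Thus $H_n$ is asymptotically distributed as $\lfloor b_n+\lambda^{-1}(\log Z+\mathcal G)\rfloor$, where $\mathcal G$ is a standard Gumbel variable independent of $Z$. Here are the principal special cases.

\begin{cor}\label{models}
Let $\Pi$ be non-lattice. Let $\theta_*$ be the maximum point of $-s^{-1}\log m(s)$ on $[1,\infty)$, with $\theta_*:=\infty$ if there is none. The conclusions of Theorem \ref{main} hold for the following variables.
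\begin{enumerate}
\item[\rm(a)] The height of the sieve tree, if $\theta_*<\infty$, with $\theta=\theta_*$. This includes $P=(W,1-W)$ for every continuous law of $W$, whether $\mu$ and $\nu$ are finite or not.
\item[\rm(b)] The first level of the nested occupancy scheme at which all boxes contain fewer than $j$ balls, for any $j\geq2$, with $\theta=\min(j,\theta_*)$.
\item[\rm(c)] The height of a split tree \cite{Devroye,Janson} in which internal nodes keep a ball or pass a ball to each child, if $\theta_*<\infty$, with $\theta=\theta_*$. Examples are $m$-ary search trees, median-of-$(2k+1)$ trees and quadtrees.
\end{enumerate}
\end{cor}

Part (b) gives the limit laws on both sides of the phase transition found by Joseph \cite{Joseph}, and at the transition point itself.

In the proof, $b_n$ is constructed from a quantile of $H_n$. No formula in terms of $P$ and $q$ can be expected, since (A) allows the splits to converge arbitrarily slowly. For the sieve tree the centering is governed by the tail of
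$$
\eta:=|\log(1-\max_iP_i)|.
$$

\begin{thm}\label{center}
Let $H_n$ be as in Corollary {\rm\ref{models}(a)}.
\begin{enumerate}
\item[\rm(a)] If $\me\eta<\infty$, then
$$
b_n=\frac{\log n}{v}-\frac{3}{2\lambda}\log\log n+O(1).
$$
\item[\rm(b)] If $\mmp\{\eta>x\}$ is regularly varying at $\infty$ with index $-\gamma$, where $\gamma\in[0,1)$, then
$$
b_n=\frac{\log n}{v}-(1+o(1))\,\frac{e^\lambda-1}{\lambda v}\int_0^{\log n}\mmp\{\eta>x\}\,{\rm d}x.
$$
\end{enumerate}
\end{thm}

\noindent
Part (b) is the analogue for the height of the two-term centering of $K_n$ in \cite{GIM}.

\begin{example}
Let $P=(W,1-W)$, so that $\me\eta<\infty$ iff $\mu+\nu<\infty$. If $W$ has the ${\rm beta}(\beta+1,\beta+1)$ law, $\beta>-1$, the sieve tree is Aldous' beta-splitting tree \cite{Aldous}. Then \eqref{law} holds with the centering in (a). Now take the law used as an example in \cite{GIM},
$$
\mmp\{W>x\}=\frac1{1+|\log(1-x)|^\gamma},\qquad x\in[0,1),
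$$
with any $\gamma\in(0,1)$. Then \eqref{law} holds with
$$
b_n=\frac{\log n}{v}-(1+o(1))\,\frac{e^\lambda-1}{\lambda v(1-\gamma)}\log^{1-\gamma}n.
$$
The height now falls short by a power of $\log n$ of the last level at which $\max_wnQ_w\geq1$. Its fluctuations nevertheless remain of order one and keep their shape.
\end{example}

The example explains why we do not prove Theorem \ref{main} by coupling $H_n$ with an extreme of the branching random walk $(|\log Q_w|)$. We work instead with the recursion for $\mmp\{H_n\geq k\}$. We first show that, wherever this probability is small, it decreases almost like $n^\theta$ as $n$ decreases. We then show that the limiting recursion has, up to translation, only one relevant solution with this property.

The idea of propagating a steepness property through a recursion is due to Bramson and Zeitouni \cite{BZ}, who used it to prove tightness. The second step combines two tools from the theory of the smoothing transform \cite{DL,BK,ABM}: multiplicative martingales and the convolution equation of Choquet and Deny. It is related to the description of entire solutions of the Fisher--KPP equation by measures \cite{HN,GWZ}. Sharp estimates for branching random walks \cite{Aidekon,Madaule} are needed only for Theorem \ref{center}(a).

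\section{Steepness and travelling waves for max-type recursions}

\subsection{Preliminaries}\label{prel}

The function $\varphi:=-\log m$ is continuous, strictly increasing and strictly concave on $[1,\infty)$. It is smooth on $(1,\infty)$, and $\varphi(1)=0$. Hence $s\varphi'(s)-\varphi(s)$ is strictly decreasing, $\theta$ is unique and exceeds $1$, and
\begin{equation}\label{incr}
s\varphi'(s)>\varphi(s),\qquad 1<s<\theta.
\end{equation}
In particular $\varphi(s)/s$ is strictly increasing on $[1,\theta]$. Let $y_0:=\inf{\rm supp}\,\Pi$. There are two possibilities.
\begin{itemize}
\item In the {\it boundary case} $\varphi'(\theta)=v$. Then $\varphi(s)/s<v$ for $s>\theta$. Also $v>y_0$, because $v$ is the mean of the nondegenerate law $e^{\lambda-\theta y}\Pi({\rm d}y)$.
\item In the {\it regular case} $\varphi'(\theta)>v$. Then $q=m(\theta)=e^{-\lambda}$, and $\varphi(s)/s>v$ for $s$ slightly larger than $\theta$.
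\end{itemize}
As $s\to\infty$ we have $\varphi(s)/s\to y_0$ and $\varphi(s)-sy_0\to-\log\Pi\{y_0\}$. So $\theta_*<\infty$ if $\Pi\{y_0\}<1$, which justifies the comment made after (C).

Put $V(w):=\theta|\log Q_w|-\lambda|w|$. Since $\theta>1$, the sums $\sum_{|w|=1}|V(w)|^le^{-V(w)}$ are bounded random variables for every $l\geq0$. A solution $Z\in(0,\infty)$ of \eqref{fix} is therefore given by the limit of $\sum_{|w|=k}e^{-V(w)}$ in the regular case \cite{Biggins}, and by the limit of $\sum_{|w|=k}V(w)e^{-V(w)}$ in the boundary case \cite{BK,Aidekon}. The function $t\mapsto e^{\lambda t}m(\theta t)$ equals $1$ at $t=1$, exceeds $1$ on $[0,1)$ and is finite at $t=1/\theta$. Under these conditions \cite[Theorem 3.1]{ABM} states that every nonnegative finite solution of \eqref{fix} is distributed as a constant multiple of $Z$.

For real $x\geq1$ and $k\in\mz$ set
$$
u(x,k):=\mmp\{H_{\lfloor x\rfloor}\geq k\}.
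$$
This function is nondecreasing in $x$, nonincreasing in $k$, and equals $1$ for $k\leq0$. Let $(n_w)_{|w|=i}$ be the sizes at depth $i$ in the tree with root of size $\lfloor x\rfloor$. Then
\begin{equation}\label{rec}
u(x,k)\geq\me\Big[1-\prod_{|w|=i}\big(1-u(n_w,k-i)\big)\Big],\quad\text{with equality if }k\geq i.
\end{equation}

\begin{lemma}\label{basic}
{\rm(a)} For fixed $i\in\mn$, $s\geq1$ and $y>0$, as $x\to\infty$,
$$
\me\sum_{|w|=i}(n_w/x)^s\to m(s)^i,\qquad u(x,i)\to1,
$$
and
$$
\liminf_{x\to\infty}\me\,\#\{|w|=i:n_w>xe^{-y}\}\geq\Pi^{*i}[0,y).
$$
{\rm(b)} For fixed $n$ and $\rho>q$ we have $u(n,k+1)\leq\rho\,u(n,k)$ for all large $k$.
\end{lemma}
\begin{proof}
(a) It suffices to show that the ranked sequence $(n_w/x)_{|w|=i}$ converges in distribution in $\ell^1$ to the ranked sequence $(Q_w)_{|w|=i}$. For $i=1$ this follows from (A) and Scheff\'e's lemma. Suppose it holds for $i$. With probability close to one, all but a small part of the mass at depth $i$ is carried by a bounded number of nodes whose sizes tend to infinity. These nodes split independently, and the remaining mass cannot increase. The claim for $i+1$ follows.

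(b) We use induction on $n$. For $k\geq0$,
$$
u(n,k+1)=h_nu(n,k)+f(k),
$$
where $f(k)$ is the contribution of the splits with $n_1<n$. By the induction hypothesis, $f(k)=(1+o(1))\,\me\sum_{i:n_i<n}u(n_i,k)$ as $k\to\infty$. So for $\rho'\in(q,\rho)$ we have $f(k+1)\leq\rho'f(k)$ eventually. Thus $D_k:=u(n,k+1)-\rho'u(n,k)$ eventually satisfies $D_{k+1}\leq h_nD_k$. This settles the case $h_n=0$.

If $h_n>0$, then $D_k\leq Ch_n^k$, while $u(n,k)/h_n^k$ is positive and nondecreasing. If the latter sequence is unbounded, then $D_k\leq o(u(n,k))$. If it is bounded, then $u(n,k+1)/u(n,k)\to h_n<\rho$.
\end{proof}

\subsection{The case of size-dependent splits}

The next estimate is the reason why no rate is needed in (A). Its proof uses (A) only over a fixed number of generations.

\begin{thm}\label{steep}
For every $\alpha\in(1,\theta)$ there are $C<\infty$ and $\tau_0\in(0,1)$ such that $u(x,k)\leq\tau_0$ implies
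$$
u(x',k+j)\leq C\,(x'/x)^\alpha\,m(\alpha)^j\,u(x,k),\qquad 1\leq x'\leq x,\ \ j\in\mn_0.
$$
\end{thm}
\begin{proof}
{\sc Step 1}. We choose the constants. Take $s\in(\alpha,\theta)$ and $\delta\in(0,1)$ with $s(1+\delta)\leq\theta$. Put $p:=\varphi(s)$ and $a:=\varphi'(s)$. By \eqref{incr} there is $r\in(\alpha,s)$ such that
$$
ra>p\quad\text{and}\quad\beta:=e^{p(1+\delta)}m(r(1+\delta))<1.
$$
Fix $d\in(a,sa/r)$ and put $\sigma:=rd-p>0$.

Let $(S_i)$ be a random walk with step law $e^{p-sy}\Pi({\rm d}y)$. Its mean step is $a$, and
$$
\Pi^{*i}[0,di)=e^{-pi}\,\me[e^{sS_i};S_i<di]>0.
$$
Since $rd/s<a<d$, the law of large numbers gives $c_0\in(0,1)$ such that $\Pi^{*i}[0,di)\geq2c_0e^{\sigma i}$ for all $i\in\mn$. Put
$$
C_0:=4/(c_0\delta),\qquad C_1:=C_0^{rd/\sigma}\geq C_0,\qquad C_2:=C_1e^{rd}.
$$
Choose an integer $j_0$, put $c:=e^{-pj_0}$, and then choose an integer $J>j_0$, in such a way that
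\begin{gather}
2C_2^{1+\delta}\beta^{j_0}\leq1/4,\qquad (C_2e^{-\sigma j_0})^\delta\leq1/4,\label{j0}\\
C_1c^{-1}e^{-rdJ}\leq e^{-\alpha dJ},\qquad 2(c\delta)^{-1}e^{-pJ}\leq m(\alpha)^J.\label{J}
\end{gather}
By Lemma \ref{basic}(a) there is an integer $N\geq e^{dJ}$ such that, for $x\geq N$ and $1\leq i\leq J$,
\begin{gather}
\me\,\#\{|w|=i:n_w>xe^{-di}\}\geq c_0e^{\sigma i},\label{N1}\\
\me\sum_{|w|=i}(n_w/x)^{r(1+\delta)}\leq2\,m(r(1+\delta))^i.\label{N2}
\end{gather}
Put $C_3:=(Ne^{dJ})^\alpha$ and $C_4:=e^{pJ}C_3$. Since $e^{-p}>q$, Lemma \ref{basic}(b) allows us to choose a positive $\tau\leq\min(e^{-dJ},1/(4C_4^2))$ such that
\begin{equation}\label{small}
u(n,k+1)\leq e^{-p}u(n,k)\quad\text{if }n<N\text{ and }u(n,k)\leq\tau.
\end{equation}
Finally, with $\bar t:=\min(t,\tau)$ and $A:=\tau^{-\delta}/(1+\delta)$, define
$$
G(t):=\bar t-A\bar t^{\,1+\delta},\qquad t\geq0.
$$
This function is nondecreasing and satisfies
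\begin{equation}\label{G}
\delta\bar t/2\leq G(t)\leq\bar t,\qquad G(t)\geq t-At^{1+\delta}.
\end{equation}

We shall prove by induction on $k$ that
\begin{equation}\label{ind}
u(n,k)\geq G\big(ce^{pj}u(n,k+j)\big),\qquad n\in\mn,\ 1\leq j\leq J.
\end{equation}
This is obvious for $k\leq0$. Fix $k\geq1$ and assume \eqref{ind} for all smaller values of $k$.

\medskip\noindent
{\sc Step 2}. We first derive an estimate in the size variable. Let $x\geq N$, $t:=u(x,k)\leq\tau$ and $1\leq i\leq J$. Put $g:=u(xe^{-di},k)$. By the induction hypothesis and (B), every node at depth $i$ with $n_w>xe^{-di}$ satisfies $u(n_w,k-i)\geq G(ce^{pi}g)$. There are at most $e^{dJ}\leq1/\tau$ such nodes. As $1-(1-y)^l\geq ly/2$ for $ly\leq1$, relations \eqref{rec}, \eqref{N1} and \eqref{G} give
$$
t\geq C_0^{-1}e^{\sigma i}\min(ce^{pi}g,\tau).
$$
If $e^{\sigma i}>C_0$, the minimum must be less than $\tau$, and so $cg\leq C_0e^{-rdi}t$. Otherwise $e^{rdi}\leq C_1$, and we use $g\leq t$. In either case
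\begin{equation}\label{short}
c\,u(xe^{-di},k)\leq C_1e^{-rdi}u(x,k),\qquad 0\leq i\leq J.
\end{equation}
By \eqref{J}, it follows that $u(xe^{-dJ},k)\leq e^{-\alpha dJ}u(x,k)$. We deduce that
\begin{equation}\label{long}
u(x',k)\leq C_3(x'/x)^\alpha u(x,k)\quad\text{if }1\leq x'\leq x\text{ and }u(x,k)\leq\tau.
\end{equation}
Indeed, this is trivial if $x<Nx'$. Otherwise iterate the preceding inequality $l$ times, where $l$ is the largest integer with $xe^{-dJl}\geq Nx'$.

\medskip\noindent
{\sc Step 3}. We now prove \eqref{ind} for $k$. Put $t:=u(n,k)$. The inequality is clear if $t>\tau$ or $j\leq j_0$. If $t\leq\tau$ and $n<N$, it follows from \eqref{small}. So let $t\leq\tau$, $j_0<j\leq J$ and $n\geq N$. For the nodes at depth $j$ define
$$
X_w:=ce^{pj}u(n_w,k),\qquad M:=\me\sum_{|w|=j}X_w.
$$
By \eqref{rec}, $ce^{pj}u(n,k+j)\leq M$. It therefore suffices to show that $t\geq G(M)$.

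From \eqref{long} and $\sum n_w\leq n$ we get $\sum X_w\leq C_4t$. From \eqref{short},
$$
X_w\leq C_2\,t\,e^{pj}\max(n_w/n,e^{-dJ})^r.
$$
Note that $c$ has cancelled here. We use \eqref{N2} for the nodes with $n_w/n\geq e^{-dJ}$, and the bound $X_w\leq C_2te^{-\sigma J}$ for the others. With \eqref{j0} this yields
$$
\me\sum_{|w|=j}X_w^{1+\delta}\leq2(C_2t)^{1+\delta}\beta^j+(C_2te^{-\sigma J})^\delta M\leq\tfrac14t^{1+\delta}+\tfrac14t^\delta M.
$$
The induction hypothesis gives $u(n_w,k-j)\geq G(X_w)$. Hence, by \eqref{rec} and \eqref{G},
\begin{align*}
t&\geq\me\sum G(X_w)-\me\Big(\sum X_w\Big)^2\geq M-A\,\me\sum X_w^{1+\delta}-C_4^2t^2\\
&\geq M\big(1-\tfrac14At^\delta\big)-\tfrac34At^{1+\delta},
\end{align*}
where we used $C_4^2t^{1-\delta}\leq\tau^{-\delta}/4\leq A/2$. If $t<G(M)$, then $t<\bar M$, and the last expression is at least $\bar M-A\bar M^{1+\delta}=G(M)$. This is a contradiction. Thus \eqref{ind}, and with it \eqref{long}, holds for all $k$.

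Finally let $u(x,k)\leq\tau_0:=\delta\tau/4$. By \eqref{ind} and \eqref{G}, $ce^{pJ}u(x,k+J)\leq(2/\delta)u(x,k)$. By \eqref{J} this gives $u(x,k+J)\leq m(\alpha)^Ju(x,k)$. Iterating and using \eqref{long} completes the proof.
\end{proof}

\subsection{The case of size-independent splits}

On the logarithmic scale of sizes, the limiting form of \eqref{rec} is
\begin{equation}\label{hom}
1-U(x,k)=\me\prod_{i:P_i>0}\big(1-U(x+\log P_i,k-1)\big),\qquad (x,k)\in\mr\times\mz.
\end{equation}

We shall use Deny's theorem \cite{Deny}. Let $\varsigma$ be a positive Radon measure on a second countable locally compact abelian group, whose support lies in no proper closed subgroup. Then every nonnegative locally integrable solution of $Y=Y*\varsigma$ is almost everywhere a mixture of positive continuous exponentials which solve the same equation.

We apply this to $\varsigma=\Pi\otimes\delta_1$ on $\mr\times\mz$. This measure is Radon because $\Pi[0,y]\leq e^y$. The condition on the support holds because $\Pi$ is non-lattice. The exponential solutions are $e^{sx}m(s)^k$, for real $s$ with $m(s)<\infty$.

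\begin{thm}\label{liou}
Let $U:\mr\times\mz\to[0,1]$ be a nonzero solution of \eqref{hom} which is nondecreasing in $x$, with $U(-\infty,k)=0$ for all $k$. Suppose that for every $\alpha\in(1,\theta)$ there are $C_\alpha,\tau_\alpha>0$ such that
\begin{equation}\label{S}
U(x-y,k)\leq C_\alpha e^{-\alpha y}U(x,k)\quad\text{if }y\geq0\text{ and }U(x,k)<\tau_\alpha.
\end{equation}
In the regular case suppose also that
\begin{equation}\label{R}
U(x,k+1)\geq e^{-\lambda}U(x,k)\quad\text{for all }x,k.
\end{equation}
Then $1-U(x,k)=\me\exp(-aZe^{\theta x-\lambda k})$ for some $a\in(0,\infty)$.
\end{thm}
\begin{proof}
For $z=(x,k)$ put $z_w:=(x+\log Q_w,k-|w|)$ and
$$
Y_T(z):=\sum_{|w|=T}U(z_w),\qquad M_T(z):=\prod_{|w|=T}(1-U(z_w)).
$$
By \eqref{hom}, $M_T(z)$ is a martingale with mean $1-U(z)$ in the natural filtration $(\mathcal F_T)$ of the frequencies.

\medskip\noindent
{\sc Step 1}. We show that $\sup_TY_T(z)<\infty$ a.s. Let $v'\in(0,v)$, and choose $\alpha\in(1,\theta)$ with $\varphi(\alpha)>\alpha v'$. By \eqref{S} and $U(-\infty,k)=0$, we have $U(x+y,k)\leq C(z)e^{\alpha y}$ for all real $y$. If $U(z)<\tau_\alpha$, one can take $C(z)=\max(C_\alpha,1)$. Iterating the bound $U(x,k)\leq\int U(x-y,k-1)\Pi({\rm d}y)$ gives
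\begin{equation}\label{speed}
U(x+v'l,k+l)\leq C(z)\,e^{-(\varphi(\alpha)-\alpha v')l},\qquad l\in\mn.
\end{equation}

There are $v_0\in(0,v)$ and $C'$ such that
$$
U(x,k)\leq C'U(x+v_0,k+1)\quad\text{for all }x,k.
$$
In the regular case this follows from \eqref{R}. In the boundary case take $v_0\in(y_0,v)$ and $1/C'=\mmp\{\max_iP_i\geq e^{-v_0}\}$, and use \eqref{hom}. Thus $Y_T(z)\leq(C')^lY_T(z^l)$, where $z^l:=(x+v_0l,k+l)$. Since $M_T\leq e^{-Y_T}$, Doob's inequality for $1-M_T(z^l)$ yields
$$
\mmp\{\sup_TY_T(z^l)>1\}\leq2U(z^l).
$$
By \eqref{speed} the right-hand side tends to $0$ as $l\to\infty$, which proves the claim.

\medskip\noindent
{\sc Step 2}. We show that
\begin{equation}\label{max}
\lim_{T\to\infty}\ \sup_{|w|=T}U(z_w)=0\quad\text{a.s.}
\end{equation}

In the regular case choose $s>\theta$ with $\varphi(s)>sv$, and then $\alpha\in(1,\theta)$ with $\varphi(s)>\lambda s/\alpha$. By \eqref{R} and \eqref{S}, $U(z_w)\leq Ce^{\lambda T}Q_w^\alpha$ for $|w|=T$, with $C$ depending on $z$. Hence $\me\sum_{|w|=T}U(z_w)^{s/\alpha}$ decreases geometrically in $T$, and \eqref{max} follows.

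In the boundary case fix $\eps,R>0$ and $v'\in(v_0,v)$, with $\alpha$ as in Step 1. By \eqref{speed}, for all large $l$,
$$
U(x,k)\geq\eps\quad\text{implies}\quad U(x-v'l,k-l)\geq\tau_\alpha.
$$
For large $l$ there is also a positive probability $\pi$ that level $l$ contains more than $R/\tau_\alpha$ boxes with $Q_w\geq e^{-v'l}$. Indeed, with positive probability some fixed level contains that many boxes with frequencies above a fixed positive number. Each of them can be followed by successive sub-boxes of relative frequency at least $e^{-v_0}$. For such an $l$,
$$
\mmp\{Y_{T+l}(z)>R\,|\,\mathcal F_T\}\geq\pi\quad\text{on }\Big\{\sup_{|w|=T}U(z_w)>\eps\Big\}.
$$
By L\'evy's zero-one law, $\sup_TY_T(z)>R$ a.s. on the set where the latter event occurs for infinitely many $T$. As $R$ is arbitrary, Step 1 shows that this set is null.

\medskip\noindent
{\sc Step 3}. Put $Y(z):=\limsup_TY_T(z)$. By Steps 1 and 2 and the convergence of $M_T(z)$, for every $z$ this is a.s. a finite limit, and
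\begin{equation}\label{LT}
1-U(z)=\me e^{-Y(z)}.
\end{equation}
Being nondecreasing in $x$, the function $Y$ is a.s. finite everywhere. We claim that it solves a linear equation.

Fix $z=(x,k)$ and $\alpha\in(1,\theta)$, and put $z':=(x,k-1)$. By \eqref{max}, for all large $T$ we can apply \eqref{S} at every point $z'_w$ with $|w|=T$. This gives
\begin{equation}\label{dom}
Y_T(x-y,k-1)\leq C_\alpha e^{-\alpha y}Y_T(z'),\qquad y\geq0.
\end{equation}
It also gives $\sum_iU(z'_w+(\log P_i,0))\leq C_\alpha U(z'_w)$ for every probability vector $(P_i)$. Apply \eqref{hom} at each $z_w$, together with the inequality $0\leq\sum t_i-1+\prod(1-t_i)\leq(\sum t_i)^2$ for $t_i\in[0,1]$. Summing over $w$, we obtain
$$
0\leq\int Y_T(x-y,k-1)\,\Pi({\rm d}y)-Y_T(z)\leq C_\alpha^2\sum_{|w|=T}U(z'_w)^2\to0.
$$
By \eqref{dom}, dominated convergence and Fubini's theorem, almost surely
$$
Y(x,k)=\int Y(x-y,k-1)\,\Pi({\rm d}y)\quad\text{for almost all }(x,k).
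$$
Deny's theorem, applied to each realization, provides a measure $\Lambda$ with
\begin{equation}\label{mix}
Y(x,k)=\int e^{sx}m(s)^k\,\Lambda({\rm d}s).
\end{equation}
The right-hand side is convex in $x$ and finite almost everywhere, hence continuous. The left-hand side is monotone. So \eqref{mix} holds everywhere.

\medskip\noindent
{\sc Step 4}. By \eqref{dom}, a.s. $Y(-y,0)=O(e^{-\alpha y})$ as $y\to\infty$ for every $\alpha<\theta$. So $\Lambda$ is carried by $[\theta,\infty)$.

In the regular case \eqref{R} gives $Y(0,-l)\leq e^{\lambda l}Y(0,0)$ for all $l\in\mn$. This excludes mass on $(\theta,\infty)$.

In the boundary case \eqref{speed} and \eqref{LT} show that a.s. $\liminf_lY(v'l,l)=0$ for all rational $v'\in(0,v)$. Hence $\Lambda\{s:sv'\geq\varphi(s)\}=0$ for these $v'$. Since $sv>\varphi(s)$ for $s>\theta$, there is again no mass on $(\theta,\infty)$.

Consequently $Y(x,k)=e^{\theta x-\lambda k}Y(0,0)$. Inserting this into \eqref{LT} and \eqref{hom} shows that $Y(0,0)$ solves \eqref{fix}. It is finite and not a.s. zero, so $Y(0,0)\od aZ$ for some $a\in(0,\infty)$.
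\end{proof}

\section{Proof of Theorem \ref{main}}

Fix some $\alpha\in(1,\theta)$, take $\tau_0$ from Theorem \ref{steep}, and set
$$
k_n:=\min\{k:u(n,k)\leq\tau_0\},\qquad U_n(x,k):=u(ne^x,k_n+k).
$$
By Lemma \ref{basic}, $k_n$ is finite and tends to infinity. By Helly's theorem, every sequence of integers tending to infinity has a subsequence along which $U_n(x,k)\to U(x,k)$ for all $k$ and all continuity points $x$ of $U(\cdot,k)$. Here $U$ is nondecreasing in $x$, and we take it left-continuous. We work along this subsequence and check the hypotheses of Theorem \ref{liou}.

\medskip\noindent
{\sc Step 1}. The function $U$ is nonzero, since $U(x,-1)\geq\tau_0$ for $x>0$. Theorem \ref{steep} gives \eqref{S} at continuity points, and left-continuity extends it to all points. The same theorem gives $U(-\infty,k)=0$ for $k\geq0$.

By (A) and \eqref{rec} there are $y,\pi>0$ such that $u(x,k)\geq\pi u(xe^{-y},k-1)$ for all large $x$ and all $k$. Hence $U(-\infty,k)\geq\pi U(-\infty,k-1)$, and so $U(-\infty,k)=0$ for negative $k$ as well.

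\medskip\noindent
{\sc Step 2}. We verify \eqref{hom}. Fix $k$. By Step 1 there is $x_1$ such that $U_n(x_1,k-1)\leq\tau_0$ for large $n$. Theorem \ref{steep}, with the trivial bound $u\leq1$ for $n'>ne^{x_1}$, then gives
\begin{equation}\label{lin}
u(n',k_n+k-1)\leq Cn'/n\quad\text{for all }n'\geq1.
\end{equation}
For all but countably many $x$, the point $x$ is a continuity point of $U(\cdot,k)$ and a.s. all the points $x+\log P_i$ are continuity points of $U(\cdot,k-1)$. Take such an $x$. Rank $P$ decreasingly, and realize the splits of size $\lfloor ne^x\rfloor$ on one space so that $(n_i/(ne^x))\to P$ in $\ell^1$ a.s. Then
$$
u(n_i,k_n+k-1)\to U(x+\log P_i,k-1)\quad\text{whenever }P_i>0.
$$
By \eqref{lin}, the factors with $P_i=0$ and those with large index $i$ are uniformly negligible in the product in \eqref{rec}. So we may pass to the limit in \eqref{rec} for one generation and obtain \eqref{hom} at $x$. Left-continuity and monotone convergence extend \eqref{hom} to all $x$.

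\medskip\noindent
{\sc Step 3}. We verify \eqref{R} in the regular case, where $q=e^{-\lambda}$. By Lemma \ref{basic}(a), $\limsup h_n\leq m(\theta+1)<q$. Hence $h_{n_0}=q$ for some $n_0$, and
$$
q':=\sup\{h_n:h_n<q\}<q.
$$
For $k\geq0$ put $D(n,k):=(qu(n,k)-u(n,k+1))^+$. This vanishes if $h_n=q$. The function $F(\mathbf t):=1-\prod(1-t_i)$ of $t_i\in[0,1]$ is nondecreasing and $1$-Lipschitz in $\ell^1$, and $F(q\mathbf t)\geq qF(\mathbf t)$. Therefore \eqref{rec} gives
$$
D(n,k)\leq\me\sum_iD(n_i,k-1),\qquad k\geq1.
$$

Choose $s>\theta$ and $\rho$ with $q'<m(s)<\rho<e^{-sv}$. There is a function $f\geq1$ with $f(n)=O(n^s)$ such that
$$
\me\sum_if(n_i)\leq\rho f(n)\quad\text{whenever }h_n<q.
$$
To construct it, take $N$ with $\me\sum(n_i/n)^s\leq\rho$ for $n>N$. Choose $f(1),\dots,f(N)$ successively, which is possible as $q'<\rho$. Then put $f(n):=Cn^s$ for $n>N$, with $C:=\max_{n\leq N}f(n)$. Induction on $k$ now shows that
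\begin{equation}\label{defect}
D(n,k)\leq f(n)\rho^k.
\end{equation}

On the other hand, $U(-\infty,0)=0$ and Theorem \ref{steep} give
$$
q^{k_n}\leq u(n_0,k_n)=O(n^{-\alpha})\quad\text{for every }\alpha<\theta.
$$
So $k_n\geq(v^{-1}-o(1))\log n$. Since $\rho<e^{-sv}$, \eqref{defect} shows that $D(\lfloor ne^x\rfloor,k_n+k)\to0$ for fixed $x$ and $k$. This proves \eqref{R}.

\medskip\noindent
{\sc Step 4}. Let $\psi(t):=\me e^{-tZ}$. By Theorem \ref{liou}, $1-U(x,k)=\psi(ae^{\theta x-\lambda k})$, where $a\in(0,\infty)$ may depend on the subsequence. This function is continuous in $x$, so $U_n\to U$ at every point.

It follows that $0<u(n,k_n)<1$ for all large $n$ in the full sequence. For these $n$ define $b_n$ by
$$
1-u(n,k_n)=\psi\big(e^{\lambda(b_n-k_n)}\big),
$$
and choose the remaining $b_n$ arbitrarily. Along our subsequence $e^{\lambda(b_n-k_n)}\to a$. Hence, for every fixed $k$,
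$$
\mmp\{H_n<k_n+k\}-\psi\big(e^{-\lambda(k_n+k-b_n)}\big)\to0.
$$
Both terms are monotone in $k$, and $\psi(0+)=1$, $\psi(\infty)=0$. So the convergence is uniform in $k$. As the initial sequence was arbitrary, \eqref{law} holds and $b_n-k_n$ is bounded. Theorem \ref{steep}, applied at a level $k_n+O(1)$ where $u(n,\cdot)$ is small enough, then gives \eqref{tail}.

Finally, along the subsequence $1-u(tn,k_n)\to\psi(at^\theta)$. Comparing with \eqref{law} for $\lfloor tn\rfloor$, we find that $e^{\lambda(b_{\lfloor tn\rfloor}-k_n)}\to at^\theta$. Thus $b_{\lfloor tn\rfloor}-b_n\to v^{-1}\log t$, and the theorem is proved.

\begin{rem}
It remains to check (A) and (B) in Corollary \ref{models}. In all three cases the tree can be built by adding balls one at a time, and this never decreases the height.

In (a), the split is the multinomial allocation with frequencies $P$, conditioned on occupying at least two boxes. The condition has probability $1-m(n)\to1$. So (A) follows from the law of large numbers, and $q=0$.

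In (b), nodes of size less than $j$ are leaves and the other nodes split without conditioning. Thus $h_n=m(n)$ for $n\geq j$, and $q=m(j)$.

In (c), all but a bounded number of balls are allocated multinomially, and $q=0$.
\end{rem}

\section{Proof of Theorem \ref{center}}

For the sieve tree $q=0$, so we are in the boundary case. Let $(\xi_i,\zeta_i)$ be independent pairs with common law given by
$$
\me g(\xi,\zeta)=e^\lambda\,\me\sum_iP_i^\theta\,g\big(|\log P_i|,|\log(1-P_i)|\big).
$$
Put $S_i:=\xi_1+\dots+\xi_i$ and $V_i:=\theta S_i-\lambda i$. Then $\me\xi=v$. The walk $(V_i)$ is centered, has all moments, and has steps at least $-\lambda$.

We use the many-to-one formula. It says that the expected number of boxes at level $k$ whose paths have a given property equals $\me[e^{V_k};E]$, where $E$ is the event that $(\xi_i,\zeta_i)_{i\leq k}$ has that property. Below, $c$ and $C$ denote positive constants which may change from line to line.

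\subsection{The case with finite mean}

Put $a_k:=\frac32\log k$. We need three known facts.
\begin{itemize}
\item[(F1)] For $\beta>1$ the sequence $k^{3\beta/2}\sum_{|w|=k}e^{-\beta V(w)}$ is tight \cite[Proposition 2.1]{Madaule}.
\item[(F2)] There is $A\geq1$ such that, with probability bounded away from zero as $k\to\infty$, some box at level $k$ has its path in
$$
E_k:=\Big\{\min_{i\leq k}V_i\geq0,\ \min_{k/2\leq i\leq k}V_i\geq a_k-A,\ V_k\leq a_k\Big\}.
$$
Without the middle condition this follows from \cite[Proposition 1.2]{Aidekon}. By \cite[Lemma 3.3]{Aidekon}, the probability that some path violates only the middle condition tends to $0$ as $A\to\infty$, uniformly in $k$.
\item[(F3)] For $B\geq1$, $y\geq0$ and $l\in\mn$, by \cite[Section 2.1]{Aidekon},
$$
\mmp\Big\{\min_{i\leq l}V_i\geq-B,\ \min_{2l/3\leq i\leq l}V_i\geq y-B,\ V_l\leq y+B\Big\}\leq CB^3l^{-3/2}.
$$
\end{itemize}
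Let $k:=\lfloor v^{-1}\log n-\frac3{2\lambda}\log\log n\rfloor$, so that $n^\theta e^{-\lambda k}\asymp k^{3/2}$. Since $H_n-b_n$ is tight, it is enough to find $C$ such that both $\mmp\{H_n\leq k+C\}$ and $\mmp\{H_n\geq k-C\}$ stay away from zero.

\medskip\noindent
{\sc Upper bound}. Fix an integer $j>\theta$. Given the frequencies, the probability that some box at level $k+y$ contains at least $j$ balls is at most
$$
\sum_{|w|=k+y}(nQ_w)^j\leq Ce^{-vjy}k^{3j/(2\theta)}\sum_{|w|=k+y}e^{-jV(w)/\theta}.
$$
By (F1), for a large fixed $y$ there is no such box with probability at least $1/2$. In that event $H_n\leq k+y+j$.

\medskip\noindent
{\sc Lower bound}. Call $j\in[J,k]$ {\it bad} if
$$
\zeta_{k-j+1}>vj/4\quad\text{or}\quad S_k-S_{k-j}\leq vj/2.
$$
In the first case, for $J$ large, the corresponding step of $(V_i)$ lies in $[-\lambda,0]$. Deleting it from a path in $E_k$ leaves a path of length $k-1$ to which (F3) applies with $y=a_k$ and $B=A+\lambda$. The deleted step is independent of the others, so
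$$
\mmp\{E_k,\ \zeta_{k-j+1}>vj/4\}\leq Ck^{-3/2}\mmp\{\zeta>vj/4\}\leq Ck^{-3/2}\mmp\{\eta>vj/4\}.
$$
The second case has probability at most $e^{-cj}$. If $j\leq k/4$, apply (F3) to the first $k-j$ steps with $B=A+\lambda j$. This gives
$$
\mmp\{E_k,\ S_k-S_{k-j}\leq vj/2\}\leq Cj^3e^{-cj}k^{-3/2},
$$
and for $j>k/4$ the same bound is trivial.

On $E_k$ we have $e^{V_k}\leq k^{3/2}$. So the expected number of boxes whose path lies in $E_k$ and has a bad index is at most
$$
C\sum_{j\geq J}\big(\mmp\{\eta>vj/4\}+j^3e^{-cj}\big).
$$
This is small for large $J$, because $\me\eta<\infty$. By (F2), with probability bounded away from zero there is a box $w$ at level $k$ with no bad index and with $nQ_w\geq c$.

For $J\leq j\leq k$ consider the ancestor of $w$ at level $k-j$. The part of it lying outside the next box on the path to $w$ has frequency at least $Q_we^{vj/4}$. Given the frequencies, this part is empty with probability at most $\exp(-ce^{vj/4})$. Hence, for a large fixed $J'\geq J$, all these parts with $j\geq J'$ are occupied with conditional probability at least $1/2$. Then all ancestors with $j>J'$ branch, and $H_n\geq k-J'$. This proves part (a).

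\subsection{The case with infinite mean}

Write
$$
\eps(x):=\mmp\{\eta>x\},\qquad I(x):=\int_0^x\eps(y)\,{\rm d}y,\qquad\kappa:=\frac{e^\lambda-1}{\lambda v}.
$$
We have $m(n)=\me(1-e^{-\eta})^n+O(2^{-n})$. Splitting the expectation at $\eta=\log n\pm\sqrt{\log n}$ and using regular variation, we get $m(n)\sim\eps(\log n)$.

\medskip\noindent
{\sc Upper bound}. Fix $a\in(0,\lambda\kappa)$. Put $f(n):=n^\theta e^{-aI(\log n)}$ and $f(0):=0$. Let $(N_i)$ be the unconditioned allocation of $n$ balls with frequencies $P$. Put $R_i:=N_i/n$ and $x:=\log n$.

If $0<R_i<e^{-\sqrt x}$, then for large $n$
$$
f(N_i)/f(n)\leq R_i^\theta e^{aI(|\log R_i|)}\leq R_i^{(\theta+1)/2},
$$
because $I$ is subadditive and $I(y)=o(y)$. These terms sum to at most $e^{-(\theta-1)\sqrt x/2}$.

There are at most $e^{\sqrt x}$ indices with $R_i\geq e^{-\sqrt x}$. For them, with $s:=\theta-a\eps(x-\sqrt x)$,
$$
f(N_i)/f(n)\leq R_i^s\leq P_i^s+\theta\max_l|R_l-P_l|.
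$$
Since $\me\max_l|R_l-P_l|^2\leq1/n$ and $\varphi'(\theta)=v$, we obtain
$$
e^\lambda\,\me\sum_i\frac{f(N_i)}{f(n)}\leq e^\lambda m(s)+o(\eps(x))=1+(av+o(1))\eps(x).
$$
For large $n$ this is at most $1+(e^\lambda-1)m(n)$. Removing the allocations which occupy a single box, we get
$$
e^\lambda\,\me\sum_if(n_i)=e^\lambda\,\frac{\me\sum_if(N_i)-m(n)f(n)}{1-m(n)}\leq f(n).
$$
Children are smaller than their parent, so induction on $n$ gives $\me e^{\lambda H_n}\leq Cf(n)$. By tightness, $\lambda b_n\leq\log f(n)+O(1)$. Letting $a\uparrow\lambda\kappa$ proves the upper bound.

\medskip\noindent
{\sc Lower bound}. Fix $\delta\in(0,1/2)$. For large $x$ put $n:=\lfloor e^x\rfloor$, $B(x):=b_n$ and $z:=(1-2\delta)x$. Call a box {\it good} if its split has $\eta\leq z$, and let
$$
m_z(s):=\me\Big[\sum_iP_i^s\,\Big|\,\eta\leq z\Big]\geq\frac{m(s)-\eps(z)}{1-\eps(z)}.
$$
As $z\to\infty$, $m_z\to m$ with all derivatives, locally uniformly on $(1,\infty)$. So $-s^{-1}\log m_z(s)$ has a stationary point $\theta_z\to\theta$. Its value $v_z$ at this point satisfies
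\begin{equation}\label{vz}
v_z\leq v+(1+o(1))\,\theta^{-1}(e^\lambda-1)\eps(z).
\end{equation}

Consider first a nested scheme in which all splits are conditioned to be good. We claim that in this scheme, uniformly in large $z$ and $k$,
\begin{equation}\label{poly}
\mmp\Big\{\max_{|w|=k}Q_w\geq e^{-v_zk}\Big\}\geq ck^{-5/2}.
\end{equation}
We use a cyclic-shift argument as in \cite{McD}. Define $V$ with $\theta_z$ and $\theta_zv_z$ in place of $\theta$ and $\lambda$. By the Berry--Esseen theorem, $\mmp\{-A\leq V_k\leq0\}\geq k^{-1/2}$ for a large constant $A$. On this event at least one cyclic shift of the steps satisfies $V_i\geq iV_k/k\geq-A$ for all $i$.

Let $X$ count the boxes at level $k$ whose paths stay in $[-A,\infty)$ and end in $[-A,0]$. Then $\me X\geq e^{-A}k^{-3/2}$. Condition on the splits along the path of one such box. The expected number of other such boxes which separate from it at a given ancestor $w'$ is at most $e^{\theta_zv_z-V(w')}\leq C$. Thus $\me X^2\leq(1+Ck)\,\me X$, and \eqref{poly} follows from the Cauchy--Schwarz inequality.

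The conditioned scheme can be embedded in the original one. Starting from the root, follow the largest sub-box until a good box is met. Repeat this from each sub-box of that good box, and so on. The splits of the good boxes so obtained form a conditioned scheme. The numbers of skipped boxes are independent of it, and are geometric with mean $\eps(z)/(1-\eps(z))$. Each skipped box reduces the frequency by a factor no smaller than $1-e^{-z}$.

Take $k:=\lfloor(\delta x-\log4)/v_z\rfloor$. On the event in \eqref{poly}, select a path using the embedded scheme only. With conditional probability tending to one, at most $k$ boxes are skipped along it. So with probability at least $cx^{-5/2}$ we find a box $w$ with $k$ good ancestors and with
$$
Q_w\geq(1-e^{-z})^ke^{-v_zk}\geq2e^{-\delta x}.
$$
This selection does not use the splits inside $w$.

With conditional probability tending to one, $w$ contains at least $e^{(1-\delta)x}$ balls. A good box with $l$ balls fails to branch with probability at most $(1-e^{-z})^{l-1}$. Hence all $k$ good ancestors branch, again with conditional probability tending to one. The scheme inside $w$ is a fresh copy of the original one, and $\liminf_n\mmp\{H_n\geq b_n\}>0$ by \eqref{law}. Therefore
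$$
\mmp\{H_n\geq k+B((1-\delta)x)\}\geq cx^{-5/2}.
$$
Comparison with \eqref{tail} shows that $B(x)-B((1-\delta)x)\geq k-C\log x$.

Now $\log x=o(x\eps(x))$ and $\eps(z)\sim(1-2\delta)^{-\gamma}\eps(x)$. Also $\delta x\eps(x)\leq I(x)-I((1-\delta)x)$. With \eqref{vz}, this gives for all large $x$
$$
B(x)-B((1-\delta)x)\geq\frac{\delta x}v-\frac{\kappa}{1-2\delta}\big(I(x)-I((1-\delta)x)\big).
$$
Summing over $x,(1-\delta)x,(1-\delta)^2x,\dots$ down to a fixed constant, we obtain
$$
B(x)\geq\frac xv-\frac{\kappa}{1-2\delta}I(x)-C.
$$
Since $I(x)\to\infty$ and $\delta$ is arbitrary, part (b) follows.

\begin{thebibliography}{99}\small

\bibitem{AF} L. Addario-Berry and K. Ford, Poisson--Dirichlet branching random walks, {\it Ann. Appl. Probab.} {\bf 23} (2013), 283--307.

\bibitem{Aidekon} E. A\"{\i}d\'ekon, Convergence in law of the minimum of a branching random walk, {\it Ann. Probab.} {\bf 41} (2013), 1362--1426; arXiv:1101.1810.

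\bibitem{Aldous} D. Aldous, Probability distributions on cladograms, in {\it Random Discrete Structures}, Springer, 1996, 1--18.

\bibitem{ABM} G. Alsmeyer, J. D. Biggins and M. Meiners, The functional equation of the smoothing transform, {\it Ann. Probab.} {\bf 40} (2012), 2069--2105.

\bibitem{Bertoin} J. Bertoin, Asymptotic regimes for the occupancy scheme of multiplicative cascades, {\it Stochastic Process. Appl.} {\bf 118} (2008), 1586--1605.

\bibitem{Biggins} J. D. Biggins, Martingale convergence in the branching random walk, {\it J. Appl. Probab.} {\bf 14} (1977), 25--37.

\bibitem{BK} J. D. Biggins and A. E. Kyprianou, Fixed points of the smoothing transform: the boundary case, {\it Electron. J. Probab.} {\bf 10} (2005), 609--631.

\bibitem{BZ} M. Bramson and O. Zeitouni, Tightness for a family of recursion equations, {\it Ann. Probab.} {\bf 37} (2009), 615--653.

\bibitem{BDM} N. Broutin, L. Devroye and E. McLeish, Weighted height of random trees, {\it Acta Inform.} {\bf 45} (2008), 237--277.

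\bibitem{CD} B. Chauvin and M. Drmota, The random multisection problem, travelling waves and the distribution of the height of $m$-ary search trees, {\it Algorithmica} {\bf 46} (2006), 299--327.

\bibitem{CMS} Y. R. Chorbadzhiyska, M. Minchev and M. Savov, Asymptotics for beta-splitting trees via homogeneous fragmentations and meromorphic potential theory, arXiv:2608.18320.

\bibitem{Corre} P.-A. Corre, Oscillations in the height of the Yule tree and application to the binary search tree, {\it Random Structures Algorithms} {\bf 51} (2017), 90--120.

\bibitem{Deny} J. Deny, Sur l'\'equation de convolution $\mu=\mu*\sigma$, {\it S\'eminaire Brelot--Choquet--Deny, Th\'eorie du potentiel} {\bf 4} (1959--60), expos\'e 5.

\bibitem{Devroye} L. Devroye, Universal limit laws for depths in random trees, {\it SIAM J. Comput.} {\bf 28} (1998), 409--432.

\bibitem{Drmota} M. Drmota, An analytic approach to the height of binary search trees II, {\it J. ACM} {\bf 50} (2003), 333--374.

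\bibitem{DL} R. Durrett and T. M. Liggett, Fixed points of the smoothing transformation, {\it Z. Wahrsch. Verw. Gebiete} {\bf 64} (1983), 275--301.

\bibitem{Gne} A. Gnedin, The Bernoulli sieve, {\it Bernoulli} {\bf 10} (2004), 79--96.

\bibitem{GI} A. Gnedin and A. Iksanov, On nested infinite occupancy scheme in random environment, {\it Probab. Theory Related Fields} {\bf 177} (2020), 855--890.

\bibitem{GIM} A. Gnedin, A. Iksanov and A. Marynych, Limit theorems for the number of occupied boxes in the Bernoulli sieve, {\it Theory Stoch. Process.} {\bf 16(32)} (2010), no. 2, 44--57.

\bibitem{GINR} A. Gnedin, A. Iksanov, P. Negadajlov and U. R\"osler, The Bernoulli sieve revisited, {\it Ann. Appl. Probab.} {\bf 19} (2009), 1634--1655.

\bibitem{GWZ} H. Guo, K. Wang and M. Zhou, The Hamel--Nadirashvili conjecture for the Fisher--KPP equation, arXiv:2610.27896.

\bibitem{HM} B. Haas and G. Miermont, Scaling limits of Markov branching trees with applications to Galton--Watson and random unordered trees, {\it Ann. Probab.} {\bf 40} (2012), 2589--2666.

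\bibitem{HN} F. Hamel and N. Nadirashvili, Travelling fronts and entire solutions of the Fisher--KPP equation in $\mr^N$, {\it Arch. Ration. Mech. Anal.} {\bf 157} (2001), 91--163.

\bibitem{IM} A. Iksanov and B. Mallein, Late levels of nested occupancy scheme in random environment, arXiv:2106.04843.

\bibitem{Janson} S. Janson, Random recursive trees and preferential attachment trees are random split trees, {\it Combin. Probab. Comput.} {\bf 28} (2019), 81--99.

\bibitem{Joseph} A. Joseph, A phase transition for the heights of a fragmentation tree, {\it Random Structures Algorithms} {\bf 39} (2011), 247--274.

\bibitem{Karlin} S. Karlin, Central limit theorems for certain infinite urn schemes, {\it J. Math. Mech.} {\bf 17} (1967), 373--401.

\bibitem{Madaule} T. Madaule, Convergence in law for the branching random walk seen from its tip, {\it J. Theoret. Probab.} {\bf 30} (2017), 27--63; arXiv:1107.2543.

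\bibitem{McD} C. McDiarmid, Minimal positions in a branching random walk, {\it Ann. Appl. Probab.} {\bf 5} (1995), 128--139.

\bibitem{PS} M. Pain and D. S\'enizergues, Correction terms for the height of weighted recursive trees, {\it Ann. Appl. Probab.} {\bf 32} (2022), 3027--3059.

\bibitem{Reed} B. Reed, The height of a random binary search tree, {\it J. ACM} {\bf 50} (2003), 306--332.

\bibitem{Zhang} S. Zhang, Height and diameter of split trees with an application to Plancherel trees, arXiv:2604.25877.

\end{thebibliography}
\end{document}
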